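# Sharp Prigogine Theorem: Universal Bound on Entropy Production of Nonlinear Transport Far from Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Prigogine's theorem states that entropy production decreases during relaxation and is minimal in the stationary state. Both statements fail outside the linear regime. We determine the largest possible failure for networks with monotone nonlinear kinetics, at arbitrary distance from equilibrium. Let Δ be the spread of the thermodynamic potentials and let g(Δ) = (4/Δ) tanh(Δ/4). Every state produces at least g(Δ) times the stationary entropy production. The average entropy production over any time interval is at most 1/g(Δ) times its initial value. The constant is optimal and does not depend on size, topology, rate constants or capacities. The same optimal function is obtained for nonlinear conduction in heterogeneous anisotropic media. It is also obtained for multispecies symmetric exclusion on any graph, where the minimum is taken over all correlated many-particle distributions. A weaker explicit constant is proved for networks without monotonicity.**

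TABLE OF CONTENTS

Introduction
1. Nonlinear networks and basic driving parameter
2. Entropy production comparison criterion
3. Sharp Prigogine theorem

Conclusion

**Abbreviations**

*EP* – entropy production per unit time; *LDB* – local detailed balance.

**Introduction**

In the linear regime, a system in contact with reservoirs lowers its EP until it reaches the stationary state [1]. Kamenshchikov [2] proposed a nonlinear extension with two alternatives. Near the stationary state, EP either falls to its stationary value (a "decelerator") or rises to it (an "accelerator"). This description is local and qualitative. It does not say how far below the stationary value EP can lie, or how much it can grow.

For completely arbitrary systems there is no bound. Ray and Boyd [3] exhibit Markov chains with one slow state whose minimal EP is an arbitrarily small fraction of the stationary EP. A quantitative theorem therefore needs a structural hypothesis and a parameter that controls the error. Chapter 1 introduces both and states the main result. Chapter 2 derives a local comparison inequality. Chapter 3 proves the result for networks, continuous media and lattice gases, and compares it with earlier work.

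## 1. Nonlinear networks and basic driving parameter

Consider a finite connected graph with a set $V$ of internal nodes and a set $B$ of reservoirs. Node $i$ carries a potential $u_i$, for example a chemical potential in units of $k_BT$. A *state* is any choice of internal potentials, with the reservoir potentials held fixed.

Each edge carries a continuous net flux $J_{ij}(u_i,u_j)=-J_{ji}(u_j,u_i)$ that has the sign of $u_i-u_j$. The outflow from a node and the EP are

$$I_i(u)=\sum_j J_{ij},\qquad \sigma(u)=\sum_{\{i,j\}}J_{ij}\,(u_i-u_j)=\sum_{i\in V\cup B}u_iI_i(u).\tag{1}$$

The evolution is

$$C_i(u_i)\,\dot u_i=-I_i(u),\qquad i\in V,\tag{2}$$

with arbitrary positive continuous capacities $C_i$. A state $u^*$ is *stationary* if $I_i(u^*)=0$ on $V$.

At a node of maximal potential all fluxes point outwards. Hence $\max_i u_i$ does not increase under (2), and likewise $\min_i u_i$ does not decrease. In a stationary state, an extremum at an internal node is shared by all its neighbours. By connectedness, $u^*$ then lies within the range of the reservoir potentials.

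We call the network *monotone* if $J_{ij}(p,q)=w_{ij}(p,q)-w_{ji}(q,p)$, where the positive one-way fluxes satisfy LDB,

$$w_{ij}(p,q)=e^{p-q}\,w_{ji}(q,p),\tag{3}$$

and each $w_{ij}(p,q)$ is nondecreasing in $p$ and nonincreasing in $q$. In words, filling the source does not slow a transfer, and filling the target does not speed it up. The following laws are monotone and can be mixed freely in one network.

| Element | $w_{ij}(p,q)$ |
|---|---|
| First-order reaction | $ke^p$ |
| Reversible Michaelis–Menten enzyme | $ke^p/(1+Ke^p+K'e^q)$ |
| Mean-field hopping with Pauli blocking | $ke^p/[(1+Ke^p)(1+K'e^q)]$ |
| Butler–Volmer electrode or Shockley diode | $ke^{\alpha(p-q)}$, $0\le\alpha\le1$ |
| Ohmic resistor | $k(p-q)/(1-e^{q-p})$ |

The *basic driving parameter* is the spread $\Delta$ of the potentials. Define the decreasing function

$$g(\Delta)=\frac{\tanh(\Delta/4)}{\Delta/4},\qquad g(0)=1.\tag{4}$$

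**Theorem 1.** *Let the network be monotone.*

*(a) Suppose that $B$ is nonempty, the reservoir potentials lie in an interval of length $\Delta$, and $u^*$ is stationary. Then every state $v$ satisfies*

$$\sigma(v)\ \ge\ g(\Delta)\,\sigma(u^*).\tag{5a}$$

*(b) Suppose that $u(t)$ solves (2) and all initial potentials, including those of any reservoirs, lie in an interval of length $\Delta$. Then for every $T>0$,*

$$\frac1T\int_0^T\sigma(u(t))\,dt\ \le\ \frac{\sigma(u(0))}{g(\Delta)}.\tag{5b}$$

*For every $\Delta>0$, the constant is optimal in both inequalities.*

The factor $1/g(\Delta)$ equals $1+\Delta^2/48+O(\Delta^4)$ near equilibrium and never exceeds $1+\Delta/4$. At $\Delta=1,2,4$ it is about $1.02$, $1.08$, $1.31$.

We establish optimality first. Take a chain of $n$ edges with $w_{ij}(p,q)=e^p$, $C_i(p)=e^p$ and end potentials $0$ and $\Delta$. In the stationary state $e^{u_i^*}$ is affine in $i$. Choose $v$ so that $e^{v_i/2}$ is affine in $i$. Then

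$$n\sigma(u^*)=\Delta(e^\Delta-1),\qquad \lim_{n\to\infty}n\sigma(v)=4(e^{\Delta/2}-1)^2,\tag{6}$$

so $\sigma(v)/\sigma(u^*)\to g(\Delta)$. Here (2) is the discrete heat equation for $e^{u_i}$, and its solution starting from $v$ converges to $u^*$. Letting $T\to\infty$ and then $n\to\infty$ shows that (5b) is optimal too.

The case $n=2$ bears on the two alternatives of [2]. With $z=e^{u_1}$, the stationary value is $z^*=(1+e^\Delta)/2$, and

$$\frac{d\sigma}{dz}(z^*)=2\ln\cosh\frac\Delta2>0 .$$

Thus EP falls to its stationary value when $z$ approaches $z^*$ from above, and rises to it when $z$ approaches from below. *For thermodynamic EP, both alternatives occur in the same system. What is universal is the bound (5) on the second one.*

## 2. Entropy production comparison criterion

We want to bound the EP of an edge in a state $v$ by its flux in a state $u$, multiplied by the increment of a function $W(u,v)$ along the edge. Such bounds can be summed over any network, provided $W$ is the same for all edges. We construct $W$ by the classical verification-function method of the calculus of variations. To allow many reservoirs, $W(u,u)$ must be linear in $u$.

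Throughout this chapter, fix $\ell>0$ and put $\gamma=(\tanh\ell)/\ell=g(4\ell)$.

**Lemma 1.** *There is a smooth function $Z(s,y)$ on $(-\ell,\ell)\times\mathbb R$ such that*

$$Z(s,1)=\gamma s,\qquad Z_s+\tfrac14Z_y^2\le y^2.\tag{7}$$

*Proof.* Put $c=\cosh\ell$ and define the following functions of $s$:

$$Y=\frac{\cosh s}{c},\quad D=c-\cosh s,\quad N=(2c-\cosh s)\sinh s-\gamma c^2s,\quad \beta=\frac N{D^2}.$$

Set

$$Z=YY'+2Y'(y-Y)-\beta(y-Y)^2.\tag{8}$$

Since $1-Y=D/c$, we have $Z(s,1)=Y'(2-Y)-N/c^2=\gamma s$. Since $Y''=Y$, differentiation gives

$$Z_s+\tfrac14Z_y^2=y^2-(1+\beta'-\beta^2)(y-Y)^2 .$$

Let $M=(s/\ell)\sinh\ell-\sinh s$. Then $N-D\sinh s=-cM$ and $D^2+N'+\sinh^2s=c^2(1-\gamma)$. Therefore

$$\begin{aligned}D^4(1+\beta'-\beta^2)&=D^2(D^2+N'+\sinh^2s)-(N-D\sinh s)^2\\&=c^2\left[(1-\gamma)D^2-M^2\right].\end{aligned}\tag{9}$$

It remains to show that (9) is nonnegative. Put $\lambda=\coth\ell-1/\ell=(1-\gamma)\coth\ell$. From $\sinh\ell\cosh\ell>\ell$ we get $1-\gamma<\tanh^2\ell$. Hence $0<\lambda<\tanh\ell$ and $\lambda^2<1-\gamma$.

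The function $f=\lambda D-M$ satisfies

$$f(\pm\ell)=0,\qquad f'(\ell)=0,\qquad f''=\sinh s-\lambda\cosh s .$$

Let $s_0=\operatorname{artanh}\lambda\in(0,\ell)$. On $[s_0,\ell]$, $f$ is convex with a double zero at $\ell$, so $f\ge0$. On $[-\ell,s_0]$ it is concave with nonnegative end values, so again $f\ge0$. Since $M$ is odd and $D$ is even, $|M|\le\lambda D$. Thus $M^2\le(1-\gamma)D^2$. ∎

For $|u|<2\ell$ and any real $v$, define

$$\begin{gathered}\theta(\varphi)=\operatorname{sgn}(\varphi)\,(1-e^{-|\varphi|}),\\ W(u,v)=2Z\!\left(u/2,\ e^{-|v-u|/2}\right)+2\theta(v-u),\qquad \Lambda(u,v)=W(u,v)-\gamma u.\end{gathered}\tag{10}$$

By (7), $\Lambda(u,u)=0$.

**Lemma 2 (comparison criterion).** *Let $-2\ell<u_0<u_1<2\ell$, let $v_0,v_1$ be real, and put $y_k=e^{-|v_k-u_k|/2}$. Then*

$$8y_0y_1\,\frac{\sinh^2\!\big((v_1-v_0)/4\big)}{\sinh\!\big((u_1-u_0)/2\big)}\ \ge\ W(u_1,v_1)-W(u_0,v_0).\tag{11}$$

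*Moreover, $\Lambda(u,v)$ has the sign of $v-u$ whenever $u,v\in(-2\ell,2\ell)$.*

*Proof.* Put $h=(u_1-u_0)/2$. Along any smooth curve $y(s)$, (7) gives

$$\frac{dZ}{ds}=Z_s+Z_yy'\le Z_s+\tfrac14Z_y^2+y'^2\le y^2+y'^2 .$$

Integrate this along the solution of $y''=y$ with $y(u_k/2)=y_k$. The result is

$$Z(u_1/2,y_1)-Z(u_0/2,y_0)\le\frac{(y_0^2+y_1^2)\cosh h-2y_0y_1}{\sinh h}.\tag{12}$$

Write $\varphi_k=v_k-u_k$, $m_k=1-\min(1,e^{\varphi_k})$ and $n_k=1-\min(1,e^{-\varphi_k})$. Then

$$m_k,n_k\ge0,\qquad y_k^2=1-m_k-n_k,\qquad \theta(\varphi_k)=n_k-m_k .$$

Since $v_1-v_0=2h+\varphi_1-\varphi_0$,

$$\begin{aligned}4y_0y_1\sinh^2\frac{v_1-v_0}4&=e^h(1-m_1)(1-n_0)+e^{-h}(1-n_1)(1-m_0)-2y_0y_1\\&\ge e^h(1-m_1-n_0)+e^{-h}(1-n_1-m_0)-2y_0y_1\\&=(y_0^2+y_1^2)\cosh h-2y_0y_1+\big[\theta(\varphi_1)-\theta(\varphi_0)\big]\sinh h .\end{aligned}$$

Multiplying by $2/\sinh h$ and using (12) proves (11).

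Taking $v_0=v_1=v$ in (11) shows that $W(u,v)$ is nonincreasing in $u$. Hence $\Lambda(u,v)$ is strictly decreasing in $u$. It vanishes at $u=v$, which gives the stated sign. ∎

## 3. Sharp Prigogine theorem

**Monotone networks.** We now prove (5a) and (5b). Shift the origin of the potentials so that the given interval is $[-\Delta/2,\Delta/2]$, and take any $\ell>\Delta/4$.

By (3), the activity $A(p,q)=\sqrt{w_{ij}(p,q)\,w_{ji}(q,p)}$ of an edge satisfies

$$A=e^{(q-p)/2}w_{ij}(p,q)=e^{(p-q)/2}w_{ji}(q,p),\qquad J_{ij}=2A\sinh\frac{p-q}2 .$$

By monotonicity, $\ln A+p/2$ is nondecreasing in $p$ and $\ln A-p/2$ is nonincreasing in $p$. The same holds for $q$. Thus $\ln A$ is $\frac12$-Lipschitz in each argument.

Let $u$ be a state with values in the interval, let $v$ be any state, and put $y_i=e^{-|v_i-u_i|/2}$. Then $A(v_i,v_j)\ge y_iy_jA(u_i,u_j)$. Also $X\sinh(X/2)\ge8\sinh^2(X/4)$ for all real $X$, because $|\tanh r|\le|r|$. For an edge with $u_i>u_j$, Lemma 2 therefore gives

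$$\begin{aligned}J_{ij}(v_i,v_j)(v_i-v_j)&\ge J_{ij}(u_i,u_j)\cdot8y_iy_j\frac{\sinh^2((v_i-v_j)/4)}{\sinh((u_i-u_j)/2)}\\&\ge J_{ij}(u_i,u_j)\,\big[W(u_i,v_i)-W(u_j,v_j)\big].\end{aligned}\tag{13}$$

If $u_i=u_j$, the last expression is zero, so it is still a lower bound. Sum over the edges, use (1), and note that $\Lambda(u_i,v_i)=0$ at reservoirs. We obtain

$$\sigma(v)\ \ge\ \gamma\,\sigma(u)+\sum_{i\in V}\Lambda(u_i,v_i)\,I_i(u).\tag{14}$$

For $u=u^*$ the sum vanishes. Letting $\ell\downarrow\Delta/4$ gives (5a).

For (5b), take $u=u(t)$ and $v=u(0)$ in (14) and integrate in time using (2):

$$T\sigma(u(0))-\gamma\int_0^T\sigma(u(t))\,dt\ \ge\ -\sum_{i\in V}\int_{v_i}^{u_i(T)}\Lambda(p,v_i)\,C_i(p)\,dp\ \ge\ 0.\tag{15}$$

The last step is the sign property in Lemma 2. Letting $\ell\downarrow\Delta/4$ completes the proof of Theorem 1. ∎

With two reservoirs at potential difference $\Delta$, we have $\sigma(u^*)=J^*\Delta$, where $J^*$ is the stationary current. Minimizing EP therefore brackets the current at any driving:

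$$\frac{\inf\sigma}{\Delta}\ \le\ J^*\ \le\ \frac{\inf\sigma}{4\tanh(\Delta/4)}.\tag{16}$$

**Networks without monotonicity.** Now write $J_{ij}(p,q)=L_{ij}(p,q)(p-q)$ with $L_{ij}>0$. Negative differential resistance and multiple stationary states are allowed.

**Theorem 2.** *Restrict all states to an interval of length $\Delta$ on which every $\ln L_{ij}$ is $(\kappa/2)$-Lipschitz in each argument. Then (5a) and (5b) hold with $g(\Delta)$ replaced by*

$$\frac{\kappa\Delta/2}{\sinh(\kappa\Delta/2)}.\tag{17}$$

*Proof.* Rescale the potentials so that $\kappa=1$, and put $r=\Delta/4$. For an edge with $X_u=u_i-u_j>0$ and $X_v=v_i-v_j$,

$$L_{ij}(v_i,v_j)X_v^2\ \ge\ J_{ij}(u_i,u_j)\,y_iy_j\frac{X_v^2}{X_u}\ \ge\ \frac{r^2}{\sinh^2r}\,J_{ij}(u_i,u_j)\cdot8y_iy_j\frac{\sinh^2(X_v/4)}{\sinh(X_u/2)} .$$

Here we used $|X_v|\le4r$ and $X_u\le2\sinh(X_u/2)$. Thus (14) and (15) hold with $\sigma(v)$ multiplied by $\sinh^2r/r^2$. Finally, $g(4r)\,r^2/\sinh^2r=2r/\sinh2r$. ∎

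Every network with positive $C^1$ coefficients has a finite $\kappa$. For constant coefficients, $\kappa\to0$ recovers the classical theorem.

We do not claim that (17) is optimal, but an exponential loss is unavoidable. Place one node of potential $p$ between reservoirs at $\pm\Delta/2$, with $L=e^{-\kappa|p|/2}$ on both edges. The stationary potential is $0$, and $\sigma(p)=e^{-\kappa|p|/2}(\Delta^2/2+2p^2)$. Hence $\sigma(\Delta/2)/\sigma(0)=2e^{-\kappa\Delta/4}$. Moreover $\sigma(p)\to0$ as $p\to\infty$, so monotonicity cannot be dropped from Theorem 1.

**Continuous media.** Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. The potential is prescribed on a part $\Gamma$ of the boundary, and the rest is insulated. Let $U$ be a compact interval of length $\Delta$. The Onsager matrix $L(x,p)$ is symmetric, positive definite, measurable and bounded on $\Omega\times U$. Assume that, as quadratic forms,

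$$L(x,q)\ge e^{-\kappa|q-p|}L(x,p),\qquad p,q\in U.\tag{18}$$

No smoothness in $x$ is required. A state is a $U$-valued function in $H^1(\Omega)$ with the prescribed trace on $\Gamma$. Its EP is

$$\sigma(u)=\int_\Omega\nabla u\cdot L(x,u)\nabla u\,dx .$$

Restricting trial states to $U$ loses nothing, since truncation does not increase $\sigma$.

An evolution is a family of states with $u\in L^2(0,T;H^1)$ and $\partial_tu\in L^1(\Omega\times(0,T))$ such that, for almost every $t$,

$$\int_\Omega C(x,u)\,\partial_tu\,\zeta\,dx=-\int_\Omega\nabla\zeta\cdot L(x,u)\nabla u\,dx\tag{19}$$

for all bounded $\zeta\in H^1$ vanishing on $\Gamma$. The capacity $C$ is positive, bounded, measurable in $x$ and continuous in $u$. Stationary states are time-independent solutions.

**Theorem 3.** *Under (18), inequalities (5a) and (5b) hold with the constant $g(\kappa\Delta)$. This constant is optimal.*

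*Proof.* Rescale so that $\kappa=1$, centre $U$ at zero, and take $\ell>\Delta/4$. For states $u,v$ put $\varphi=v-u$, $s=u/2$ and $y=e^{-|\varphi|/2}$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm defined by $L(x,u(x))$.

Almost everywhere, $y\|\nabla\varphi\|=2\|\nabla y\|$ and $y^2\nabla\varphi=\nabla\theta(\varphi)$. Hence (18) gives

$$\nabla v\cdot L(x,v)\nabla v\ \ge\ y^2\|\nabla u+\nabla\varphi\|^2=4\big(y^2\|\nabla s\|^2+\|\nabla y\|^2\big)+2\langle\nabla u,\nabla\theta(\varphi)\rangle .$$

By (7),

$$\langle\nabla s,\nabla Z(s,y)\rangle\le\big(Z_s+\tfrac14Z_y^2\big)\|\nabla s\|^2+\|\nabla y\|^2\le y^2\|\nabla s\|^2+\|\nabla y\|^2 .$$

The EP density of $v$ is therefore at least $\langle\nabla u,\nabla W(u,v)\rangle$. Integration yields

$$\sigma(v)\ \ge\ \gamma\,\sigma(u)+\int_\Omega\nabla\Lambda(u,v)\cdot L(x,u)\nabla u\,dx.\tag{20}$$

The function $\Lambda(u,v)$ is bounded, lies in $H^1$ and vanishes on $\Gamma$, so it is admissible in (19). For stationary $u$, the last term of (20) is zero. For an evolution and $v=u(0)$, its time integral equals

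$$-\int_\Omega\int_{v(x)}^{u(T,x)}\Lambda(p,v(x))\,C(x,p)\,dp\,dx\ \ge\ 0 .$$

Letting $\ell\downarrow\Delta/4$ proves both inequalities.

For optimality, take $\Omega=(0,1)$, $L=C=e^u$ and boundary values $0,\Delta$. The state with $e^{v/2}$ affine gives equality in (5a), as in (6). Its evolution approaches equality in (5b) as $T\to\infty$. ∎

For Fourier's law with temperature $\Theta$ and conductivity $k(x,\Theta)$, take $u=-1/\Theta$ and $L=k\Theta^2$. One may then choose

$$\kappa\Delta=\Big(\frac{\Theta_{\max}}{\Theta_{\min}}-1\Big)\sup\Big|2+\frac{\partial\ln k}{\partial\ln\Theta}\Big| .$$

For example, consider any composite body held between 300 K and 400 K, with $|\partial\ln k/\partial\ln\Theta|\le1$. Its stationary EP exceeds the minimum by less than 2.1%.

**Lattice gases.** In a microscopic model a state is a probability distribution on configurations, so correlations offer further ways to lower EP. We show that the same constant survives for symmetric exclusion.

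Take a connected graph on $V\cup B$ with $B$ nonempty and symmetric edge rates $c_{ij}$. There are no edges between reservoirs. Each site $i\in V$ holds one species $\xi_i$ from a finite set, with vacancies counted as a species. Sites $i,j$ exchange their contents at rate $c_{ij}$. At rate $c_{ia}$, reservoir $a$ replaces $\xi_i$ by an independent sample from a strictly positive law $\nu_a$.

The EP of a law $\mu$ is Schnakenberg's expression [4],

$$\sigma(\mu)=\frac12\sum(P-Q)\ln\frac PQ,\qquad P=\mu(\xi)\,k(\xi\to\xi'),\quad Q=\mu(\xi')\,k(\xi'\to\xi).\tag{21}$$

Here $k$ denotes the transition rate, and the sum runs over directed transitions with each reservoir counted separately. Define

$$\delta(\nu,\nu')=\max_{r,r'}\ln\frac{\nu(r)\nu'(r')}{\nu(r')\nu'(r)},\qquad \mathcal D(\nu,\nu')=\sum_r\big(\nu(r)-\nu'(r)\big)\ln\frac{\nu(r)}{\nu'(r)} .$$

For particles and vacancies, $\delta$ is the absolute difference of chemical potentials.

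**Theorem 4.** *(a) Let $\pi$ be the stationary law, and suppose that $\delta(\nu_a,\nu_b)\le\Delta$ for all reservoirs $a,b$. Then every law $\mu$ satisfies $\sigma(\mu)\ge g(\Delta)\sigma(\pi)$.*

*(b) Let $\mu_0$ be a product of positive one-site laws. Suppose that $\delta\le\Delta$ between any two of these laws and the reservoir laws. Then $\sigma(\mu_t)$ satisfies (5b).*

*The constant is optimal in both statements.*

*Proof of (a).* We express both EPs through effective conductances between reservoirs. Call a function $f$ on $V\cup B$ harmonic if $\sum_jc_{ij}(f(j)-f(i))=0$ for all $i\in V$. Let $h_b$ be the harmonic function equal to $1$ at reservoir $b$ and $0$ at the others. Then $h_b\ge0$ and $\sum_bh_b=1$. Put

$$K_{ab}=\sum_{i\in V}c_{ia}h_b(i)\ge0 .$$

This matrix is symmetric, since $h_b$ on $V$ is obtained by applying the inverse of the symmetric Dirichlet Laplacian to $(c_{ib})_{i\in V}$.

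*Step 1: the stationary EP.* Let $\rho_i$ be the one-site marginals and $S$ the Shannon entropy. Splitting the logarithm in (21) gives

$$\sigma(\mu_t)=\frac{d}{dt}S(\mu_t)+\sum_{i,a}c_{ia}\sum_r\big(\nu_a(r)-\rho_i(r)\big)\ln\nu_a(r).\tag{22}$$

The marginals solve $\dot\rho_i=\sum_jc_{ij}(\rho_j-\rho_i)$, with $\rho_a=\nu_a$. In the stationary state, therefore, $\rho_i=\sum_bh_b(i)\nu_b$. By the symmetry of $K$,

$$\sigma(\pi)=\frac12\sum_{a,b}K_{ab}\,\mathcal D(\nu_a,\nu_b).\tag{23}$$

*Step 2: reduction to an eigenvalue.* For $P,Q>0$ we have the identity

$$4(\sqrt P-\sqrt Q)^2=g\big(|\ln(P/Q)|\big)\,(P-Q)\ln(P/Q).\tag{24}$$

Since $g\le1$, (21) gives $\sigma(\mu)\ge4\langle\sqrt\mu,H\sqrt\mu\rangle$ in the standard scalar product, where

$$H=\sum_{\{i,j\}\subset V}c_{ij}(1-T_{ij})+\sum_{i,a}c_{ia}(1-\Pi_{ia}).$$

Here $T_{ij}$ exchanges two sites, and $\Pi_{ia}$ projects the tensor factor at site $i$ onto the unit vector $\sqrt{\nu_a}$. Thus $\sigma(\mu)\ge4E$, where $E$ is the lowest eigenvalue of $H$. The matrix $H$ is symmetric with nonpositive off-diagonal entries, so $E$ has a nonzero eigenvector $\psi\ge0$.

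*Step 3: the eigenvalue bound.* For a labelling $\omega:V\to B$, put

$$G(\omega)=\Big\langle\psi,\ \bigotimes_{i\in V}\sqrt{\nu_{\omega_i}}\Big\rangle>0,\qquad O_{ab}=\sum_r\sqrt{\nu_a(r)\nu_b(r)} .$$

Let $\omega^{ij}$ be $\omega$ with two labels exchanged, and let $\omega^{i\to a}$ be $\omega$ with label $a$ placed at $i$. Pairing $H\psi=E\psi$ with the product vector gives

$$E=\sum_{\{i,j\}\subset V}c_{ij}\Big(1-\frac{G(\omega^{ij})}{G(\omega)}\Big)+\sum_{i,a}c_{ia}\Big(1-O_{a\omega_i}\frac{G(\omega^{i\to a})}{G(\omega)}\Big).\tag{25}$$

Define the positive harmonic functions $f_b=\sum_aO_{ab}^2h_a$, so that $f_b(a)=O_{ab}^2$. Put $F(\omega)=\prod_{i\in V}f_{\omega_i}(i)^{1/2}$. This use of a product of square roots is taken from the semigroup proof of the permanent inequality by Carlen, Lieb and Loss [5].

Choose $\omega$ to maximize $G/F$. Then $G(\omega')/G(\omega)\le F(\omega')/F(\omega)$ for every $\omega'$. The arithmetic–geometric mean inequality now gives

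$$\frac{G(\omega^{ij})}{G(\omega)}\le\frac12\Big(\frac{f_{\omega_i}(j)}{f_{\omega_i}(i)}+\frac{f_{\omega_j}(i)}{f_{\omega_j}(j)}\Big),\qquad O_{a\omega_i}\frac{G(\omega^{i\to a})}{G(\omega)}\le\frac12\Big(\frac{f_{\omega_i}(a)}{f_{\omega_i}(i)}+f_a(i)\Big).$$

Substitution in (25) yields

$$E\ge\frac12\sum_{i\in V}\sum_{j\in V\cup B}c_{ij}\Big(1-\frac{f_{\omega_i}(j)}{f_{\omega_i}(i)}\Big)+\frac12\sum_{i,a}c_{ia}\big(1-f_a(i)\big).$$

The first sum vanishes by harmonicity. Hence

$$\sigma(\mu)\ge4E\ge2\sum_{a,b}K_{ab}(1-O_{ab}^2).\tag{26}$$

*Step 4: comparison.* For each unordered pair of species $\{r,r'\}$, put $P=\nu_a(r)\nu_b(r')$ and $Q=\nu_a(r')\nu_b(r)$. Expanding the sums shows that

$$1-O_{ab}^2=\sum_{\{r,r'\}}(\sqrt P-\sqrt Q)^2,\qquad \mathcal D(\nu_a,\nu_b)=\sum_{\{r,r'\}}(P-Q)\ln\frac PQ .$$

Since $|\ln(P/Q)|\le\Delta$, (24) gives $4(1-O_{ab}^2)\ge g(\Delta)\mathcal D(\nu_a,\nu_b)$. Together with (23) and (26), this proves (a).

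*Proof of (b).* Put $\bar\sigma(t)=\sum_{\{i,j\}}c_{ij}\mathcal D(\rho_i(t),\rho_j(t))$, including reservoir edges. By (21), this is the EP of the product of the marginals, so $\bar\sigma(0)=\sigma(\mu_0)$. It satisfies (22) with $S(\mu_t)$ replaced by $\sum_{i\in V}S(\rho_i(t))$. Entropy is subadditive, with equality at $t=0$. Therefore

$$\int_0^T\sigma(\mu_t)\,dt\le\int_0^T\bar\sigma(t)\,dt .$$

For each species $r$, the potentials $\ln\rho_i(r)$ evolve as a monotone network with first-order kinetics. Their initial spread is at most $\Delta$, because $|\ln(\nu(r)/\nu'(r))|\le\delta(\nu,\nu')$ for probability laws. Applying (5b) to each species and summing proves (b).

*Optimality.* Take two species on the chain used in (6), with unit rates. Choose the product law and reservoir laws with occupation odds $\varepsilon e^{v_i}$. As $\varepsilon\to0$, the quantities $\sigma(\mu)/\varepsilon$ and $\sigma(\pi)/\varepsilon$ tend to $\sigma(v)$ and $\sigma(u^*)$ of that chain. Letting $n\to\infty$ proves optimality in (a). Since $\mu_t\to\pi$, the same example proves it in (b). ∎

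**Comparison with earlier results.** Maes and Netočný [6] prove the minimum principle for finite Markov processes to leading order around detailed balance. Deviations from it arbitrarily close to equilibrium were found in chemical kinetics by Hunt, Hunt and Ross [7]. Polettini and Garilli [8] compute the minimal EP for one-dimensional Fourier conduction. Ray and Boyd [3] characterize exact minimality for Markov chains and find near-minimality numerically in dense random networks. For relaxation, the Glansdorff–Prigogine criterion [9] controls only the part of $d\sigma/dt$ due to changes of the forces, and monotonicity of EP can fail even for the homogeneous Boltzmann equation [10].

The constant in the elementary identity (24) appears in a comparison of Dirichlet forms by Salez, Tikhomirov and Youssef [11, Lemma 1]. For first-order kinetics, (5a) can be deduced from that lemma by eliminating the internal nodes of a linear network. That elimination is unavailable for nonlinear laws, where Lemma 2 replaces it. A worst-case ratio independent of topology has a precedent in Roughgarden's work on selfish routing [12].

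*To our knowledge, Theorems 1, 3 and 4 are the first optimal forms of Prigogine's theorem for these systems that hold at arbitrary driving and uniformly in system size. Unlike the relations in [2], they are quantitative and apply to states far from stationarity.*

The assumptions used above are the following.

- EP is the thermodynamic entropy production. It is not identified with the Kolmogorov–Sinai entropy used in [2].
- All driving comes from reservoirs with fixed potentials.
- In Theorems 1–3 one quantity is transported. Its flux law depends only on the potentials at the ends of an edge, or on the local potential in a medium.
- In Theorem 4 the exchange rates are symmetric and independent of the species. Only part (b) requires a product initial law.
- The evolution bounds concern time averages. No instantaneous bound is claimed.

**Conclusion**

For monotone nonlinear networks, both parts of Prigogine's theorem remain true far from equilibrium up to the single optimal factor $(\Delta/4)\coth(\Delta/4)$. This factor bounds the ratio of stationary to minimal EP, and the ratio of time-averaged to initial EP. Both bounds follow from the one comparison inequality (14).

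The same function governs heterogeneous nonlinear media, with $\Delta$ replaced by $\kappa\Delta$. It also governs symmetric exclusion on every graph, where arbitrary correlations cannot push EP below the bound. In networks without monotonicity an explicit bound persists, but the loss can become exponential in the driving.
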